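# A short proof of the τ-Iwasawa decomposition and the generalized DPW correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brander and Dorfmeister proved an Iwasawa-type decomposition for loop groups with an involution of the second kind. They used it to generalize the DPW method and to reduce constant curvature immersions with flat normal bundle to flat ones. We derive the decomposition and both applications from one use of the inverse function theorem, without Birkhoff's theorem, double loop groups or a case analysis. One supplementary clause of their theorem, on compact constant subgroups, is false for disconnected groups. We give a counterexample and prove the clause on the identity component.

## 1. Known results and what is new

The main results of [BD] are the τ-Iwasawa theorem, the splitting of maps of limited connection order, and the correspondence between non-flat and flat immersions. They are Theorems A, B and C below. They build on [DPW], on work of Krichever and Toda, and on the Lax form of Ferus and Pedit [FP]. Brander [B2] later proved a global decomposition for loop groups associated with a compact real form, using the theorem of [BD]. I know of no proof of the general results other than that in [BD].

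That proof uses:

- Birkhoff's theorem, including the description of the big cell by a holomorphic section;
- a transfer of that theorem to fixed point subgroups;
- a second factorization theorem in the double group $H\times H$;
- for the application, three reality conditions, a reduction of two involutions of the second kind to one, and isomorphisms between orthogonal and Lorentzian loop groups.

The present proof replaces all of this with two observations.

1. The graph $\{X+\tau X\}$ over the negative Fourier modes is fixed by $\tau$ and is a complement to the nonnegative modes. So one elementary lemma gives both of the factorizations needed, under a purely linear hypothesis.
2. After constant rescalings, the flat cases and all six non-flat cases form one real system with a parameter $s\in\{-1,0,1\}$. They can be treated at once.

The counterexample and the argument in §6 are also new to my knowledge. Nothing else depends on §6.

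Several ingredients are old. Lemma 1 is a standard device for Birkhoff-type factorizations (see [DGS]), and the square root argument for A(3a) is standard for symmetric spaces. The algebra for A(2) and the degree count in §4 are essentially those of [BD]. The rescaling in §5 is that of [FP] and [BR], and the involution $\lambda\mapsto-1/\lambda$ appears in [B1]. All of these steps are proved below.

## 2. Setting and main theorem

Let $G\subset GL_N(\mathbb C)$ be a closed complex Lie subgroup. Let $\Lambda G$ be the Banach Lie group of loops in $G$ with absolutely convergent Fourier series in $\lambda$. Let $H\subset\Lambda G$ be a real Banach Lie subgroup, with Lie algebra $\mathfrak h$.

Write $H^+$ and $H^-$ for the loops in $H$ that extend holomorphically, with values in $G$, to the discs about $0$ and $\infty$ respectively. Write $H_1^\pm$ for those equal to $I$ at the centre of the disc, and $H^\circ$ for the constant loops in $H$. By Liouville's theorem,
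$$H^+\cap H^-=H^\circ,\qquad H_1^\pm\cap H^\mp=\{I\}.$$

Let $\mathfrak h_-,\mathfrak h_0,\mathfrak h_+$ consist of the elements of $\mathfrak h$ involving only negative, zero, or positive powers of $\lambda$. Our only hypothesis is
$$\mathfrak h=\mathfrak h_-\oplus\mathfrak h_0\oplus\mathfrak h_+.\tag{S}$$
Every *Birkhoff decomposable* subgroup in the sense of [BD] satisfies (S). Indeed, that definition requires multiplication of the identity components of $H_1^+,H^\circ,H_1^-$ to be a diffeomorphism onto an open subset of $H$, and differentiating at $I$ gives (S).

An *involution of the second kind* is an involutive automorphism of $H$ of the form
$$(\tau x)(\lambda)=\tau_0\big(x(\zeta/\lambda)\big)\quad\text{or}\quad(\tau x)(\lambda)=\tau_0\big(x(\zeta/\bar\lambda)\big),\qquad|\zeta|=1,$$
where $\tau_0$ is a holomorphic, respectively antiholomorphic, automorphism of $G$. It exchanges $H^+$ with $H^-$, and $H_1^+$ with $H_1^-$. Its differential, also written $\tau$, sends terms of degree $j$ to terms of degree $-j$. Let $H_\tau$ be its fixed group, and put $H_\tau^\circ=H_\tau\cap H^\circ$.

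Call $x\in H$ *decomposable* if $x=zy$ with $z\in H_\tau$ and $y\in H^+$.

**Theorem A.**

1. The set $H_\tau H^+$ is open in $H$.
2. Suppose $x^{-1}\tau x=vaw$ with $v\in H_1^+$, $a\in H^\circ$, $w\in H_1^-$. Then $x$ is decomposable if and only if $a=k^{-1}\tau k$ for some $k\in H^\circ$.
3. In the situation of (2), $x$ is decomposable if either
   - (a) $a$ lies in the connected component of $I$ in $Z=\{b\in H^\circ:\tau b=b^{-1}\}$, or
   - (b) $H^\circ$ is compact and $x$ lies in the identity component of $H$.
4. The factor $z$ is unique up to right multiplication by $H_\tau^\circ$.
5. Near any decomposable element, $z$ and $y$ can be chosen to depend real analytically on $x$.

The same holds with $+$ and $-$ exchanged.

The numbering follows [BD]. Part (3) is stated there for $H^\circ$ compact and connected, and $x^{-1}\tau x$ in the identity component of the big cell $H_1^+H^\circ H_1^-$. For connected $H$, which is the convention in [B2], that statement is contained in (3b). For disconnected $H$ it is false (§6). The argument given in [BD] yields (3a) for compact $H^\circ$, but does not show that $a$ lies in that component of $Z$.

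## 3. Proof of Theorem A

**Lemma 1.** Let $\mathfrak h=\mathfrak m\oplus\mathfrak n$ with $\mathfrak m,\mathfrak n$ closed subspaces. Let $K\supset\exp\mathfrak m$ and $B\supset\exp\mathfrak n$ be subgroups of $H$. Then $KB$ is open, and every factorization $x_0=z_0y_0$ with $z_0\in K$, $y_0\in B$ extends real analytically to a neighbourhood of $x_0$. The left factor is unique up to right multiplication by $K\cap B$.

*Proof.* The differential of $(X,Y)\mapsto e^Xe^Y$ at $0$ is the isomorphism $\mathfrak m\times\mathfrak n\to\mathfrak h$, $(X,Y)\mapsto X+Y$. By the analytic inverse function theorem, for $x$ near $x_0$ we have $z_0^{-1}xy_0^{-1}=e^Xe^Y$, with $X,Y$ analytic in $x$ and zero at $x_0$. Thus $x=(z_0e^X)(e^Yy_0)$. If $zy=z'y'$, then $z^{-1}z'=yy'^{-1}\in K\cap B$. ∎

**Parts (1), (4), (5).** Take
$$K=H_\tau,\qquad B=H^+,\qquad\mathfrak m=\{X+\tau X:X\in\mathfrak h_-\},\qquad\mathfrak n=\mathfrak h_0\oplus\mathfrak h_+.$$
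The space $\mathfrak m$ is fixed pointwise by $\tau$. It is the graph of the continuous map $\tau:\mathfrak h_-\to\mathfrak n$, so by (S) it is a closed complement to $\mathfrak n$. A $\tau$-fixed element of $H^+$ also lies in $H^-$, so $K\cap B=H_\tau^\circ$. Apply Lemma 1.

**Part (2).** Since $\tau$ inverts $x^{-1}\tau x$, we have $\tau v\,\tau a\,\tau w=w^{-1}a^{-1}v^{-1}$. Hence $w\,\tau v\in H_1^-\cap H^+=\{I\}$. Replacing $x$ by $xv$ does not affect decomposability, so we may assume $x^{-1}\tau x=a$.

If $a=k^{-1}\tau k$, then $xk^{-1}\in H_\tau$. Conversely, if $x=zy$, then $a=y^{-1}\tau y$, and $y=(\tau y)a^{-1}\in H^+\cap H^-=H^\circ$.

**Part (3a).** The group $H^\circ$ acts on $Z$ by $k\cdot b=kb(\tau k)^{-1}$. By (2), $x$ is decomposable exactly when $a$ lies in the orbit $\mathcal O$ of $I$.

A point of $Z$ near $b\in Z$ has the form $e^Xb$ with $X\in\mathfrak h_0$ small. The equation $\tau(e^Xb)=(e^Xb)^{-1}$ gives $b(\tau X)b^{-1}=-X$, and therefore $e^Xb=e^{X/2}\cdot b$. So all orbits are open in $Z$, hence also closed, and $\mathcal O$ contains the component of $I$. ∎

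Part (3b) is proved in §6.

## 4. The generalized DPW method

A smooth map $F$ from a manifold to $H$ has *order* $(p,q)$ if $F^{-1}dF$ involves only powers $\lambda^j$ with $p\le j\le q$. It is *based* if it equals $I$ at a fixed point $t_0$. Coset relations between maps are meant pointwise.

**Theorem B.** Let $-\infty\le p<0<q\le\infty$.

1. Let $F$ have order $(p,q)$ and values in $H_1^+H^-\cap H_1^-H^+$. There are unique maps $F_+$ into $H_1^+$ and $G_-$ into $H_1^-$ with $F\in F_+H^-\cap G_-H^+$. They are smooth, of orders $(1,q)$ and $(p,-1)$, and they determine $F$ modulo $H^\circ$.
2. Let $F_+,G_-$ be any maps into $H$ of orders $(-\infty,q)$ and $(p,\infty)$, with $F_+^{-1}G_-\in H_1^-H^+$. There is a unique $F\in F_+H_1^-\cap G_-H^+$. It is smooth, of order $(p,q)$.
3. Let $F_+$ have order $(-\infty,q)$ and values in $H_\tau H^-$. There is a unique map $[F]$ into $H_\tau/H_\tau^\circ$ with $F\in F_+H^-$. It has smooth local representatives, and they have order $(-q,q)$.
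4. The relation $F\in F_+H^-$ is a bijection between based germs $F_+$ into $H$ of order $(1,q)$, and based germs $F$ into $H_\tau$ of order $(-q,q)$, the latter taken modulo right multiplication by based germs into $H_\tau^\circ$.

In (1) and (2), based data give based maps. In (3), based data admit a based representative.

*Proof.* By Lemma 1 and (S), the sets $H_1^\pm H^\mp$ are open, and their elements have unique factors, which depend analytically on the element. This and Theorem A give existence, uniqueness, smoothness and basedness in (1)–(3). In (2), one factors $F_+^{-1}G_-=y_-y_+$ and puts $F=F_+y_-=G_-y_+^{-1}$. The last claim of (1) holds because $FH^-\cap FH^+=FH^\circ$.

For the orders, use
$$(Fy)^{-1}d(Fy)=y^{-1}(F^{-1}dF)y+y^{-1}dy.\tag{1}$$
If $y$ has values in $H^-$, this preserves the bound "degree $\le q$". If $y$ has values in $H^+$, it preserves "degree $\ge p$". Maps into $H_1^+$ have only degrees $\ge1$, and maps into $H_1^-$ only degrees $\le-1$. For maps into $H_\tau$, the degrees that occur are symmetric about $0$. This gives all the stated orders.

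For (4), a based germ $F_+$ of order $(1,q)$ has values in $H_1^+$. Indeed, with $A=F_+^{-1}dF_+$, the equation $dF_+=F_+A$ can be integrated along rays from $t_0$ for every $|\lambda|\le1$. The solution is holomorphic for $|\lambda|<1$ and equals $I$ at $\lambda=0$.

Now $H_1^+H^-$ and $H_\tau H^-$ are both neighbourhoods of $I$. So a based germ into either of $H_1^+,H_\tau$ has a based partner into the other lying in the same $H^-$-cosets. The partner is unique in the stated sense, and the orders correspond as above. ∎

## 5. Space forms

For $\varepsilon=\pm1$ let $J_\varepsilon=\operatorname{diag}(I_n,\varepsilon,I_k)$, and put $N_1=\mathbb S^{n+k}$ and $N_{-1}=\mathbb H^{n+k}$. For real blocks with $\omega,\eta$ skew, write
$$M_\varepsilon(\omega,\theta,\beta,\eta)=\begin{pmatrix}\omega&\theta&\beta\\-\varepsilon\theta^T&0&0\\-\beta^T&0&\eta\end{pmatrix}\in\mathfrak{so}(J_\varepsilon).$$

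A *$c$-map into $N_\varepsilon$* is a based germ $F:(\mathbb R^n,t_0)\to SO(J_\varepsilon)$ with $F^{-1}dF=M_\varepsilon(\omega,\theta,\beta,\eta)$ and
$$d\omega+\omega\wedge\omega=c\,\theta\wedge\theta^T,\qquad d\eta+\eta\wedge\eta=0.$$
It is taken modulo *gauge*, that is, right multiplication by based germs into $SO(n)\times1\times SO(k)$.

The $(n+1)$st column $f$ of $F$ maps into $N_\varepsilon$ and has induced metric $\sum\theta_i^2$. When $\theta$ is a coframe, a $c$-map is the same as a germ of an immersion $f$ with curvature $c$ and flat normal bundle, whose position and tangent space at $t_0$ are normalized. As in [BD], we also allow degenerate $\theta$.

**Theorem C.** Let $c\notin\{0,\varepsilon\}$ and $\delta=\operatorname{sign}(\varepsilon-c)$. There is a canonical bijection between $c$-maps into $N_\varepsilon$ and $0$-maps into $N_\delta$. Immersions correspond to immersions.

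This gives all six rows of Table 1 of [BD]. The result is phrased there for associated families. The members of a family differ by constant rescalings of $\theta$ and $\beta$, so the two formulations are equivalent.

*Proof.* We use the standard fact that based germs into a Banach Lie group correspond to germs of Lie algebra valued forms $A$ with $dA+A\wedge A=0$.

**Step 1: rescale.** Written in blocks, the equations of a $c$-map into $N_\varepsilon$ are
$$\begin{gathered}d\theta+\omega\wedge\theta=0,\qquad d\beta+\omega\wedge\beta+\beta\wedge\eta=0,\\ \theta^T\wedge\beta=0,\qquad\beta^T\wedge\beta=0,\qquad d\eta+\eta\wedge\eta=0,\end{gathered}\tag{2}$$
together with
$$d\omega+\omega\wedge\omega=c\,\theta\wedge\theta^T,\qquad\beta\wedge\beta^T=(c-\varepsilon)\,\theta\wedge\theta^T.$$
For $s\in\{-1,0,1\}$, let $E_s$ be the system consisting of (2) and
$$d\omega+\omega\wedge\omega=4s\delta\,\theta\wedge\theta^T,\qquad\beta\wedge\beta^T=-\delta\,\theta\wedge\theta^T.\tag{3}$$
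The $0$-maps into $N_\delta$ are the gauge classes of solutions of $E_0$.

Multiply $\theta$ by $u=\sqrt{|c|}/2$ and $\beta$ by $u/\sqrt{|c-\varepsilon|}$. This preserves (2) and commutes with gauge. It identifies the $c$-maps into $N_\varepsilon$ with the gauge classes of solutions of $E_s$, where $s=\delta\operatorname{sign}c$.

**Step 2: one Lax form.** For each $s\in\{-1,0,1\}$, the system $E_s$ is equivalent to $dA_s+A_s\wedge A_s=0$ for all $\lambda$, where
$$A_s=M_\delta\big(\omega,\ (\lambda+s/\lambda)\theta,\ (\lambda-s/\lambda)\beta,\ \eta\big).$$
Indeed, the upper left block reads
$$d\omega+\omega\wedge\omega=\delta(\lambda+s/\lambda)^2\,\theta\wedge\theta^T+(\lambda-s/\lambda)^2\,\beta\wedge\beta^T,$$
which is equivalent to (3) on comparing powers of $\lambda$. The lower right block reads $d\eta+\eta\wedge\eta=(\lambda-s/\lambda)^2\beta^T\wedge\beta$, which gives the last two equations of (2). The off-diagonal blocks give the first three, and the middle block vanishes identically.

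**Step 3: apply Theorem B.** Now let $s=\delta\operatorname{sign}c=\pm1$. Put $P=\operatorname{diag}(I_n,-1,-I_k)$ and $Q=\operatorname{diag}(I_n,1,-I_k)$. Let $H$ consist of the loops in $SO(J_\delta,\mathbb C)$ that have real Fourier coefficients and satisfy $g(-\lambda)=Pg(\lambda)P$. Put
$$(\tau g)(\lambda)=Q\,g(s/\lambda)\,Q.$$
The algebra $\mathfrak h$ is defined coefficient by coefficient, so (S) holds. Its even coefficients commute with $P$, and its odd coefficients have the form $M_\delta(0,\theta,\beta,0)$.

An element $X_{-1}\lambda^{-1}+X_0+X_1\lambda$ of $\mathfrak h$ is $\tau$-fixed exactly when $X_{-1}=sQX_1Q$ and $X_0=\operatorname{diag}(\omega,0,\eta)$, that is, when it has the shape of $A_s$. So based germs into $H_\tau$ of order $(-1,1)$ are the solutions of $E_s$. Based germs into $H_\tau^\circ$ are exactly the gauge transformations.

Likewise, based germs into $H$ of order $(1,1)$ are the solutions of $E_0$ with $\omega=\eta=0$. Each gauge class of solutions of $E_0$ contains exactly one of these, because $\omega$ and $\eta$ are flat.

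Theorem B(4) with $q=1$ now gives the bijection.

Finally, $F=F_+y$ with $y$ in $H^-$ and $y(t_0)=I$. By formula (1), the $\lambda^1$-coefficients of the two Maurer–Cartan forms agree at $t_0$. So corresponding solutions have the same $\theta$ at $t_0$, and one is an immersion germ exactly when the other is. ∎

## 6. The compact clause

### Proof of Theorem A(3b)

We use two textbook facts.

- *Analytic Fredholm theorem* [Z, Appendix D]. If $T(t)$, $t\in\mathbb C$, is a holomorphic family of Fredholm operators on a Hilbert space and is invertible for one $t$, then $T(t)^{-1}$ is meromorphic on $\mathbb C$.
- If a compact group acts linearly on a finite-dimensional real vector space, invariant polynomials separate its orbits. (Approximate by a polynomial a function equal to $0$ on one orbit and $1$ on another, then average.)

Let $L\subset L^2(S^1,\mathbb C^N)$ be the closed span of the nonpositive powers of $\lambda$. Let $T(g)$ be the compression to $L$ of multiplication by $g$. The operator $T(g)T(h)-T(gh)$ has finite rank for Laurent polynomials, hence is compact in general. So $T(g)$ is Fredholm when $g$ is invertible.

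Suppose $g=vaw$ as in A(2). Since $v^{\pm1}$ preserve $L^\perp$ and $w^{\pm1}$ preserve $L$, the operator $T(g)=T(v)\,a\,T(w)$ has inverse $T(w^{-1})\,a^{-1}\,T(v^{-1})$. Therefore
$$a^{-1}\text{ is the compression of }T(g)^{-1}\text{ to the constants }\mathbb C^N.\tag{4}$$

As $x$ lies in the identity component, we can write $x=e^{X_1}\cdots e^{X_r}$ with $X_j\in\mathfrak h$. For real $t$ put $x_t=e^{tX_1}\cdots e^{tX_r}$. Then
$$g_t=x_t^{-1}\tau x_t=e^{-tX_r}\cdots e^{-tX_1}\,e^{t\tau X_1}\cdots e^{t\tau X_r}$$
extends to an entire family of invertible matrix loops with $g_0=I$. Hence the compression $m(t)$ of $T(g_t)^{-1}$ to $\mathbb C^N$ is meromorphic. It is regular at $t=1$, where $m(1)=a^{-1}$ by (4).

Let $H^\circ$ act on all matrices by $k\cdot A=kA(\tau k)^{-1}$. The orbit $\mathcal O$ of $I$ is closed under inversion. For small real $t$, §3 gives $x_t=ze^Y$ with $z\in H_\tau$ and $Y\in\mathfrak h_0\oplus\mathfrak h_+$. Put $k=e^{Y(0)}\in H^\circ$ and $v_t=e^{-Y}k\in H_1^+$. Then
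$$g_t=v_t\,(k^{-1}\tau k)\,(\tau v_t)^{-1},$$
so $m(t)\in\mathcal O$ by (4).

Let $\varphi(A,\bar A)$ be an invariant polynomial. The meromorphic function $\varphi\big(m(t),\overline{m(\bar t)}\big)$ is constant for small real $t$, hence constant. So $\varphi$ takes the same value at $a^{-1}$ as at $I$. Since $H^\circ$ is compact, $a^{-1}\in\mathcal O$. Thus $a\in\mathcal O$, and $x$ is decomposable by A(2). ∎

### The restriction to the identity component is necessary

Let $G=SL_2(\mathbb C)$ and
$$H=\{\operatorname{diag}(u\lambda^j,u^{-1}\lambda^{-j}):|u|=1,\ j\in\mathbb Z\},\qquad(\tau x)(\lambda)=\big(x(-1/\bar\lambda)^*\big)^{-1}.$$
Here $H_1^\pm=\{I\}$, and $H^\pm=H^\circ\cong U(1)$ is the identity component of $H$. So $H$ is Birkhoff decomposable in the sense of [BD], and its big cell is the compact connected group $H^\circ$.

The involution multiplies a loop with exponent $j$ by $(-1)^j$. Thus $H_\tau H^+$ consists of the loops with $j$ even. The loop $x=\operatorname{diag}(\lambda,\lambda^{-1})$ satisfies $x^{-1}\tau x=-I\in H^\circ$, but it is not decomposable.
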